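\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\title{Exchange and shelling for monotone triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamaker and Reiner proved that Terwilliger's poset, whose maximal chains are the monotone triangles, is shelled by every linear extension of the weak order on these triangles. A short proof is given here. It rests on one observation: at a leftmost position where two monotone triangles differ, the larger entry can be replaced by the smaller. No trapezoids, braid relations, Coxeter theory or edge labelings are needed.

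Separately, the weak order operators are described as sorting binary words. This yields brief proofs of the $0$-Hecke relations, the EL-labeling and the algebra map to quasisymmetric functions found by the same authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A good deal of the combinatorics of the symmetric group $\symm_n$ survives when permutation matrices are replaced by the {\it alternating sign matrices} ({\it ASMs}) of Mills, Robbins and Rumsey \cite{MRR}. This note gives a short proof of one such result, a shelling theorem of Hamaker and Reiner \cite{HR}. We begin with the objects involved.

Let $\Alt_n$ be the set of vectors in $\{0,\pm1\}^n$ whose nonzero entries read $+1,-1,\ldots,-1,+1$. An ASM is a square matrix with all rows and columns of this form. For subsets $I=\{i_1<\cdots<i_m\}$ and $J=\{j_1<\cdots<j_{m+1}\}$ of $[n]:=\{1,\ldots,n\}$, say that $J$ {\it interlaces} $I$ if $j_p\le i_p\le j_{p+1}$ for all $p$. A {\it monotone triangle} is a sequence $T=(T_0,\ldots,T_n)$ of subsets of $[n]$, called its {\it rows}, in which $\#T_m=m$ and each row interlaces the one before. Write $\MT_n$ for the set of these. They correspond bijectively to the $n\times n$ ASMs, the $m^{th}$ row of the matrix being the difference of indicator vectors $\one_{T_m}-\one_{T_{m-1}}$:
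\begin{equation}
\label{eq:picture}
\left[\begin{smallmatrix}
0&+&0&0\\
+&-&0&+\\
0&0&+&0\\
0&+&0&0
\end{smallmatrix}\right]
\qquad\leftrightarrow\qquad
\begin{smallmatrix}
 & & &2& & & \\
 & &1& &4& & \\
 &1& &3& &4& \\
1& &2& &3& &4
\end{smallmatrix}
\end{equation}

Terwilliger's poset $\Phi_n$ \cite{Ter} orders the subsets of $[n]$ by the transitive closure of interlacing. It refines inclusion, and its covers $I\lessdot J$ are the interlacing pairs, so its maximal chains are the monotone triangles. Regard each triangle as the set of its rows. A linear order $\prec$ on $\MT_n$ is a {\it shelling} of $\Phi_n$ if it has the following property:
\begin{equation}
\label{eq:shelling}
\text{for all $S\prec T$, some $T'\prec T$ contains $S\cap T$ and differs from $T$ in exactly one row.}
\end{equation}
It makes no difference here whether the rows $\varnothing$ and $[n]$, which lie in every triangle, are retained.

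For $m\in[n-1]$, let $T\pi_m$ be the componentwise smallest monotone triangle that agrees with $T$ outside row $m$. The {\it descent set} of $T$ is
$$
\Des(T):=\{m\in[n-1]: T\pi_m\neq T\},
$$
and the {\it weak order} $<_W$ on $\MT_n$ is the transitive closure of the relations $T\pi_m<_W T$ for $m\in\Des(T)$. These definitions are from \cite{HR}. Sections~\ref{s:exchange} and~\ref{s:shelling} prove the main theorem of that paper, which extends the type $A$ case of Bj\"orner's shelling of Coxeter complexes \cite[Thm.~2.1]{Bj84}.

\begin{theorem}[{\cite[Thm.~1.1]{HR}}]
\label{t:main}
Every linear order on $\MT_n$ that extends $<_W$ is a shelling of $\Phi_n$.
\end{theorem}

The original proof extends interlacing to sets of arbitrary sizes, constructs the smallest monotone trapezoid between two rows, and characterizes it locally by induction \cite[Lemmas~2.6, 2.8]{HR}. It then checks that the $\pi_m$ satisfy the braid relations, and shows that the longest elements of parabolic subgroups act by inserting these trapezoids \cite[Props.~3.2, 4.1]{HR}. Two later results also imply the theorem. Lacina \cite[Thm.~1.1]{Lac} attaches to any CL-labeling an order on maximal chains whose linear extensions are shellings; to apply this, one first needs the labeling of Theorem~\ref{t:EL} below. Defant \cite{Def} generalizes Theorem~\ref{t:main} to all finite Coxeter groups. He constructs a $0$-Hecke action on the MacNeille completion of Bruhat order, and builds his complex from the operators of longest parabolic elements.

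The proof here concerns monotone triangles only, and uses none of these constructions. It consists of an exchange of one entry (Lemma~\ref{l:exchange}), applied to $T$ and the earliest triangle containing $S\cap T$.

Two further theorems of \cite{HR} also admit short proofs, which play no part in that of Theorem~\ref{t:main}. A labeling $\lambda$ of the covers of a poset by elements of another poset is an {\it EL-labeling} \cite{Bj80} if, in every interval $[I,J]$ with $I<J$,
\begin{itemize}
\item exactly one maximal chain $I\lessdot H\lessdot\cdots\lessdot J$ has weakly rising labels, and
\item $\lambda(I,H)<\lambda(I,K)$ whenever $I\lessdot K\le J$ and $K\ne H$.
\end{itemize}
The associated {\it EL-shellings} are the linear orders on maximal chains that extend the lexicographic order on label sequences. Section~\ref{s:EL} obtains the next result, along with the $0$-Hecke relations, by viewing $\pi_m$ as a sorting step.

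\begin{theorem}[{\cite[Thm.~1.2]{HR}}]
\label{t:EL}
For a suitable partial order on $\Alt_n$, the rule $\lambda(I,J)=\one_J-\one_I$ is an EL-labeling of $\Phi_n$, all of whose EL-shellings extend $<_W$.
\end{theorem}

Section~\ref{s:qsym} applies the same viewpoint to the algebra $\mathcal{ASM}$ of Cheballah, Giraudo and Maurice \cite{CGM}, which has a basis $\{\mathbf A\}$ indexed by all ASMs. Write $\Des(A)$ for the descent set of the triangle of $A$, and $L_{n,D}$ for the fundamental quasisymmetric function of degree $n$ with descent set $D$.

\begin{theorem}[{\cite[Thm.~1.3]{HR}}]
\label{t:alg}
Sending $\mathbf A\mapsto L_{n,\Des(A)}$, for $A$ of size $n\times n$, defines an algebra morphism $\mathcal{ASM}\to\QSym$ that extends the descent map on permutations.
\end{theorem}

\section{Interlacing, descents, and an exchange lemma}
\label{s:exchange}

Write $T(m,p)$ for the $p^{th}$ smallest element of $T_m$, and draw the position $(m,p)$ with horizontal coordinate $2p-m$, as in \eqref{eq:picture}. A monotone triangle is then a filling of the positions by elements of $[n]$ such that
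\begin{equation}
\label{eq:ineq}
T(m+1,p)\le T(m,p)\le T(m+1,p+1)
\qquad\text{and}\qquad
T(m,p)<T(m,p+1)
\end{equation}
wherever these make sense. The one feature of \eqref{eq:ineq} that matters is this:
\begin{center}
{\it each inequality reads $T(a)\le T(b)$ or $T(a)<T(b)$, with position $a$ strictly to the left of position $b$.}
\end{center}

As is well known \cite{LS}, such inequalities are preserved by taking the componentwise minimum of two fillings. Hence $T\pi_m$ exists: it is the minimum of all triangles that agree with $T$ outside row $m$. Also $<_W$ is a partial order, since applying $\pi_m$ at a descent decreases the sum of the entries.

\begin{lemma}
\label{l:exchange}
If $U\neq T$ in $\MT_n$, then $U_m\ne T_m$ for some $m\in\Des(U)\cup\Des(T)$.
\end{lemma}

\begin{proof}
Let $a$ be a leftmost position at which $U$ and $T$ differ, and let $m$ be its row, so that $U_m\neq T_m$ and $m\in[n-1]$. By symmetry, assume $U(a)<T(a)$. Form $V$ from $T$ by replacing the single entry $T(a)$ with $U(a)$. Then $V$ satisfies \eqref{eq:ineq}:
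\begin{itemize}
\item An inequality not involving $a$ holds because it holds in $T$.
\item An inequality between $a$ and a position to its right holds because it holds in $T$, and the entry at $a$ has only decreased.
\item An inequality between $a$ and a position to its left holds because $V$ agrees with $U$ at both positions.
\end{itemize}
Thus $V$ is a monotone triangle that is smaller than $T$ and agrees with it outside row $m$. Hence $m\in\Des(T)$.
\end{proof}

\begin{example}
The triangles $U$ and $T$ below differ in rows $1$ and $2$. The leftmost difference is shown in bold.
$$
U=\begin{smallmatrix}
 & & &2& & & \\
 & &\mathbf{2}& &4& & \\
 &1& &3& &4& \\
1& &2& &3& &4
\end{smallmatrix}
\qquad
T=\begin{smallmatrix}
 & & &3& & & \\
 & &\mathbf{3}& &4& & \\
 &1& &3& &4& \\
1& &2& &3& &4
\end{smallmatrix}
\qquad
V=\begin{smallmatrix}
 & & &3& & & \\
 & &\mathbf{2}& &4& & \\
 &1& &3& &4& \\
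1& &2& &3& &4
\end{smallmatrix}
$$
Here $V$ certifies that $2\in\Des(T)$, although it is not $T\pi_2$, whose second row is $\{1,3\}$. Copying the top entry of $U$ into $T$ would have violated \eqref{eq:ineq}.
\end{example}

\begin{remark}
Hamaker and Reiner also give the $p^{th}$ entry in row $m$ of $T\pi_m$ by the formula $\max(T(m-1,p-1),T(m+1,p))$, with $T(m-1,0):=0$. This is the same operator. Indeed, these numbers bound any admissible row from below. They form an admissible row themselves, since they increase strictly with $p$ and do not exceed the corresponding entries of $T_m$.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}
\label{s:shelling}

Fix a linear extension $\prec$ of $<_W$. The task is to verify \eqref{eq:shelling}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $S\prec T$, put $F:=S\cap T$, and let $U$ be the $\prec$-earliest triangle containing $F$. Then $U\preceq S\prec T$, so Lemma~\ref{l:exchange} supplies $m\in\Des(U)\cup\Des(T)$ with $U_m\ne T_m$.

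Since $F$ lies in both $U$ and $T$, it has no row of size $m$. Therefore $U\pi_m$ and $T\pi_m$ still contain $F$. If $m$ were a descent of $U$, then $U\pi_m\prec U$ would contradict the choice of $U$. So $m$ is a descent of $T$, and $T':=T\pi_m$ precedes $T$, contains $F$, and differs from $T$ in row $m$ alone.
\end{proof}

Two remarks follow, on a consequence of the argument and on its sources.

\begin{remark}
Let $F$ be a chain in $\Phi_n$ whose set of ranks is $D\subseteq[n-1]$. As above, the earliest triangle containing $F$ has all its descents in $D$. By Lemma~\ref{l:exchange}, no other triangle containing $F$ has this property. Hence the number of such chains is $\#\{T:\Des(T)\subseteq D\}$. Inclusion-exclusion gives the formula $h_D(\Phi_n)=\#\{T:\Des(T)=D\}$ of \cite[\S6]{HR} for the flag $h$-vector.
\end{remark}

\begin{remark}
The choice $T'=T\pi_m$ is that of \cite{HR}, and Lemma~\ref{l:exchange} amounts to the uniqueness contained in \cite[Lemma~2.8]{HR}. The savings come from proving this uniqueness by one exchange, and from using the earliest triangle containing $F$ in place of a parabolic operator. Both devices have precedents. Passing between shellings and acyclic orientations with a unique sink at each face is standard; see Kalai \cite{Kal} and Yang \cite{Yang}. Bolognini and Sentinelli \cite{BS} use an exchange property to show that linear extensions of Bruhat order shell certain complexes. Escobar, Klein and Weigandt \cite[\S3]{EKW2} record that a descent is a row in which a single entry can be lowered.
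\end{remark}

\section{Sorting the labels, and proof of Theorem~\ref{t:EL}}
\label{s:EL}

For $I\subseteq[n]$ and $0\le x\le n$, let $r_I(x):=\#\{i\in I:i>x\}$. The functions arising this way are those with $r(n)=0$ and $r(x-1)-r(x)\in\{0,1\}$ for all $x\in[n]$. The $k^{th}$ largest element of $I$ exceeds $x$ exactly when $r_I(x)\ge k$, which gives two translations:
\begin{itemize}
\item[(a)] If $\#I=\#I'$, then $I$ is componentwise at most $I'$ if and only if $r_I\le r_{I'}$.
\item[(b)] If $\#J=\#I+1$, then $J$ interlaces $I$ if and only if $r_I\le r_J\le r_I+1$.
\end{itemize}

\begin{definition}
As in \cite[\S5]{HR}, identify $v\in\Alt_n$ with the set
$$
\{x\in[n-1]: v_{x+1}+\cdots+v_n=1\},
$$
which determines $v$, and order $\Alt_n$ by inclusion. The label $\lambda(I,J)$ thus becomes the set of $x\in[n-1]$ with $r_J(x)-r_I(x)=1$. The {\it labels of $T$} are $\lambda_m:=\lambda(T_{m-1},T_m)$ for $m\in[n]$. They encode the rows of its ASM, and so determine $T$.
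\end{definition}

\begin{lemma}
\label{l:sort}
The operator $\pi_m$ replaces $(\lambda_m,\lambda_{m+1})$ with $(\lambda_m\cap\lambda_{m+1},\,\lambda_m\cup\lambda_{m+1})$ and fixes the other labels. In particular, $m\in\Des(T)$ if and only if $\lambda_m\not\subseteq\lambda_{m+1}$.
\end{lemma}

\begin{proof}
Put $I:=T_{m-1}$ and $J:=T_{m+1}$. By (b), an $m$-set $K$ can serve as row $m$ exactly when
$$
\max(r_I,\,r_J-1)\ \le\ r_K\ \le\ \min(r_I+1,\,r_J).
$$
The lower bound falls from $m$ to $0$ in steps of $0$ or $1$, so it equals $r_H$ for some $m$-set $H$. It is at most the upper bound, as $K=T_m$ shows. By (a), then, $H$ is row $m$ of $T\pi_m$. Where $r_J-r_I$ takes the value $0$, $1$ or $2$, the pair $(r_H-r_I,\,r_J-r_H)$ equals $(0,0)$, $(0,1)$ or $(1,1)$, respectively. Since $r_J(x)-r_I(x)$ counts how many of $\lambda_m,\lambda_{m+1}$ contain $x$, the lemma follows.
\end{proof}

In other words, for each $x$ the operator $\pi_m$ sorts letters $m$ and $m+1$ of the binary word recording which labels contain $x$. These words encode the rows of the triangle of the transposed ASM. For closely related descriptions of $\pi_m$, through corner sums and through transposition, see \cite{EKW1} and \cite[\S4]{EKW2}.

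\begin{corollary}[{\cite[Prop.~3.2]{HR}}]
The $\pi_m$ define an action of the $0$-Hecke monoid of $\symm_n$, and $U\le_W T$ exactly when $U$ is in the orbit of $T$.
\end{corollary}

\begin{proof}
On binary words, $\pi_m$ is idempotent and commutes with $\pi_k$ for $|k-m|\ge2$. Both $\pi_m\pi_{m+1}\pi_m$ and $\pi_{m+1}\pi_m\pi_{m+1}$ sort the same three letters completely. The last assertion restates the definition of $<_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:EL}]
Fix $I<J$. Extend a maximal chain of $[I,J]$ to a monotone triangle, and apply operators $\pi_m$ with $\#I<m<\#J$ until no such $m$ is a descent. By Lemma~\ref{l:sort}, this produces a rising maximal chain of $[I,J]$.

In any maximal chain of $[I,J]$, the element $x$ lies in exactly $r_J(x)-r_I(x)$ labels. In a rising chain these must be the last labels, so the rising chain is unique. Its first label consists of the $x$ with $r_J(x)-r_I(x)=\#J-\#I$, and these lie in every label of every maximal chain of $[I,J]$. Distinct covers of $I$ have distinct labels, so the second EL condition holds as well.

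Finally, for $m\in\Des(T)$ the label sequences of $T\pi_m$ and $T$ first differ in position $m$, where $\lambda_m\cap\lambda_{m+1}\subsetneq\lambda_m$. Hence $T\pi_m$ precedes $T$ in every EL-shelling.
\end{proof}

\section{Shuffling rows, and proof of Theorem~\ref{t:alg}}
\label{s:qsym}

We use the row convention of \cite[\S7]{HR}, which transposes that of \cite{CGM}. For ASMs $A,B$ of sizes $a,b\geq 1$, the product $\mathbf A\cdot\mathbf B$ is the sum of $\mathbf C$ over all shuffles $C$ of the rows of the $a\times(a+b)$ matrix $[A\ \,0]$ with the rows of the $b\times(a+b)$ matrix $[0\ \,B]$. The empty matrix is the unit. We also use the classical product rule \cite{Ges,MR}: for $u\in\symm_a$ and $v\in\symm_b$,
\begin{equation}
\label{eq:shuffle}
L_{a,\Des(u)}\,L_{b,\Des(v)}=\sum_w L_{a+b,\Des(w)},
\end{equation}
where $w$ runs over the shuffles of $(u_1,\ldots,u_a)$ with $(a+v_1,\ldots,a+v_b)$, and $\Des(w):=\{m:w_m>w_{m+1}\}$.

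\begin{proof}[Proof of Theorem~\ref{t:alg}]
The permutation matrix with rows $e_{w_1},\ldots,e_{w_n}$ has labels $\lambda_m=[w_m-1]$. By Lemma~\ref{l:sort} its descent set is $\Des(w)$, so the map extends the usual one.

In a shuffle $C$, a row of $A$ keeps its label $X\subseteq[a-1]$, while a row of $B$ with label $Y$ acquires the label $[a]\cup(a+Y)$. Every label of the first kind is strictly contained in every label of the second. By Lemma~\ref{l:sort}, two consecutive rows of $C$ therefore form a descent in exactly two cases:
\begin{itemize}
\item the first comes from $B$ and the second from $A$, or
\item both come from the same matrix and form a descent there.
\end{itemize}
Choose permutations $u,v$ with the same descent sets as $A,B$. The same rule gives the descents of the corresponding shuffle $w$ in \eqref{eq:shuffle}, so \eqref{eq:shuffle} says that the map is multiplicative.
\end{proof}

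\begin{remark}
Hamaker and Reiner also note that this map does not respect coproducts \cite[\S7]{HR}. Their example needs no simplification: the $3\times3$ ASM containing a $-1$ is primitive, while its image $L_{3,\{1,2\}}$ is not.
\end{remark}

\end{document}
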